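\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

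\begin{document}
\title[Linear independence of twisted central $L$-values]{Linear independence of central $L$-values twisted by characters of fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_n$ be distinct newforms of weight two and squarefree level, of arbitrary analytic ranks. For all but finitely many integers $d$, we show that their twisted central $L$-values are linearly independent as functions on the Dirichlet characters of order $d$. The same holds in every even weight for CM forms and for forms with non-zero central value. We deduce that a semistable elliptic curve is determined up to isogeny, among all elliptic curves, by its twists of any one sufficiently large prime order. This extends the theorem of Luo and Ramakrishnan on quadratic twists to families whose first moment is not known. The proof uses congruences between theta elements in which the Euler factors are allowed to vary.
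\end{abstract}
\maketitle

\section{Introduction}
A family of Dirichlet characters \emph{determines} a newform $f$ if the central values of the twists of $f$ by this family, given up to a common constant, distinguish $f$ from other newforms. Luo and Ramakrishnan \cite{LR} proved that the quadratic characters do so, and also the characters of $p$-power conductor. Similar results are known on $\mathrm{GL}_3$ \cite{CD,MS}. These proofs recover the Hecke eigenvalues from a twisted first moment.

This paper treats the characters of a fixed order $d\geq3$. If $d$ is even, one can fix a character of order $d$ and vary a quadratic factor. If $d$ is odd, the first moment has not been evaluated over $\Q$ for any cusp form, because the root numbers involve Gauss sums of order $d$; see \cite[Section 1.3]{KN}, and \cite{BFH} for cubic twists over $\Q(\sqrt{-3})$. We know of no earlier determination result over $\Q$ for any odd $d$.

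Throughout, a \emph{newform} is a normalized cuspidal newform $f=\sum a_f(n)e(nz)$ of even weight $k$ and trivial character. Its Hecke field is $K_f$. For a primitive Dirichlet character $\chi$ we write $L(f,\chi)$ for the value at $s=k/2$ of the continuation of $\sum a_f(n)\chi(n)n^{-s}$. Put
\[
\K_d:=\{\chi\mid \chi \text{ is even, primitive and of order } d\},\qquad \K_d(X):=\{\chi\in\K_d\mid \operatorname{cond}\chi\leq X\}.
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_n$ be distinct newforms, each satisfying one of the following conditions:
\begin{enumerate}[\rm(a)]
\item it has weight $2$ and squarefree level;
\item it has complex multiplication;
\item its untwisted central value is non-zero.
\end{enumerate}
Then there exists $d_0$ such that for every $d\geq d_0$ and every non-zero $(c_1,\dots,c_n)\in\C^n$,
\begin{equation}\label{eq:count}
|\{\chi\in\K_d(X)\mid c_1L(f_1,\chi)+\dots+c_nL(f_n,\chi)\neq0\}|\gg\frac{X}{\log X},\quad\text{as }X\to\infty.
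\end{equation}
Furthermore, for arbitrary distinct newforms of weight $2$, the same conclusion holds for all $d$ in a set of natural density one.
\end{theorem}

For elliptic curves we can make the threshold independent of the competing curve.

\begin{corollary}\label{cor:elliptic}
Let $E/\Q$ be an elliptic curve which is semistable or has complex multiplication, and let $p$ be a prime which is sufficiently large in terms of $E$. Suppose that $E'/\Q$ is any elliptic curve and that, for some $C\in\C$,
\[
L(E,\chi,1)=C\cdot L(E',\chi,1)\quad\text{for all but finitely many }\chi\in\K_p.
\]
Then $E'$ is isogenous to $E$. For an arbitrary $E/\Q$, the same holds for all sufficiently large primes $p$ of ordinary reduction.
\end{corollary}

The twists of one fixed order also generate the Hecke field. We write $\tau(\chi)$ for the Gauss sum.

\begin{corollary}\label{cor:field}
Let $f$ satisfy {\rm(a)}, {\rm(b)} or {\rm(c)}. For all sufficiently large $d$, the field $K_f(\mu_d)$ is generated over $\Q(\mu_d)$ by the ratios of the non-zero numbers $\tau(\overline\chi)L(f,\chi)$ with $\chi\in\K_d$.
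\end{corollary}

\subsection{Non-vanishing of $L$-functions}
Conditions (a)--(c) serve only to produce one non-zero twist of each form. Without them we still show that every linear relation is trivial term by term.

\begin{theorem}\label{thm:general}
Let $f_1,\dots,f_n$ be any distinct newforms. There exists $d_0$ such that \eqref{eq:count} holds for every $d\geq d_0$ and every $(c_1,\dots,c_n)$ for which $c_iL(f_i,\chi)\neq0$ for at least one $i$ and one $\chi\in\K_d$.
\end{theorem}

When the untwisted central value is non-zero, non-vanishing twists of fixed order have been found by congruences, in increasing generality, by Fearnley--Kisilevsky--Kuwata \cite{FKK}, Kriz--Nordentoft \cite{KN} and Fischer--Nordentoft \cite{FN}. The last two papers treat products of $L$-values, with lower bounds that exceed \eqref{eq:count} by a power of $\log X$. They do not address relations among the non-zero values. In positive rank, Kriz and Nordentoft obtain non-vanishing twists of a non-CM elliptic curve for a set of $d$ of density one. To reach all large $d$ we prove the following.

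\begin{theorem}\label{thm:nonvan}
Let $f$ be a newform and $p$ a prime which is sufficiently large in terms of $f$. Assume that $f$ satisfies {\rm(a)} or {\rm(b)}, or that $f$ has weight $2$ and $a_f(p)\neq0$. Prescribe $\zeta_v\in\mu_p$ for $v$ in a finite set of primes. Then for a set of primes $\ell$ of positive density there is a character $\chi$ of order $p$ and conductor $\ell$ with $\chi(v)=\zeta_v$ for these $v$, and with $L(f,\chi)\neq0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} should hold for all newforms and all $d\geq3$, and we do not prove this. Our method sees the Euler factors only modulo $d$, so it does not separate forms which are congruent modulo $d$. The squarefree level in (a) comes from the known cases of Kato's main conjecture at non-ordinary primes \cite{CLW}. Main conjectures, including those in the preprints \cite{CLW,Xu}, enter only through Theorem \ref{thm:nonvan}.
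\end{remark}

\subsection{Proof strategy}
Suppose that $d=p$ is a large prime, and that $L(f,\chi)=C\cdot L(g,\chi)$ on $\K_p$. Let $S$ be a set of primes congruent to $1$ modulo $p$. The Fourier transform of the values $L(f,\chi)$, over the characters ramified only in $S$, is $p$-adically bounded, provided that each imprimitive character is weighted by the Euler factors of $f$. If one uses instead the Euler factors of $g$, at primes where they differ from those of $f$ modulo $p$, then each such prime creates a denominator $p$. The assumed relation says that this second transform is bounded too, which is a contradiction. This argument is given in Section \ref{sec:theta}, using Galois elements constructed in Section \ref{sec:galois}.

To find a first non-zero twist in positive rank, we construct in Section \ref{sec:selmer} characters of order $p$ for which the twisted Selmer group vanishes. In Section \ref{sec:converse} we carry the main conjecture from $f$ to these twists and deduce Theorem \ref{thm:nonvan}. The remaining results are proved in Section \ref{sec:appl}.

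\section{Galois elements and auxiliary primes}\label{sec:galois}
\subsection{Notation}
Fix distinct newforms $f_1,\dots,f_n$, and let $N$ be the product of their levels. Given a prime $p$, we choose an isomorphism $\C\cong\overline\Q_p$. It gives a valuation $v_p$ on $\C$ with $v_p(p)=1$, and a prime $\mathfrak p$ of each Hecke field. Let $\rho_f$ be the self-dual twist of the $\mathfrak p$-adic representation of $f$, so that for $\ell\nmid Np$,
\[
\tr\rho_f(\Frob_\ell)=\lambda_f(\ell):=a_f(\ell)\ell^{1-k/2},\qquad \det\rho_f(\Frob_\ell)=\ell .
\]
We write $\rb_f$ for its reduction, and $\rho_i,\lambda_i$ when $f=f_i$. Dirichlet characters are viewed as characters of $G_\Q$ by $\chi(\Frob_\ell)=\chi(\ell)$.

\subsection{Images of Galois representations}
\begin{lemma}\label{lem:large}
There exists $M>\max\{N+1,10\}$ such that the following holds for all primes $p\geq M$, all choices of $\mathfrak p$ and all $i$.
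\begin{enumerate}[\rm(i)]
\item The prime $p$ is unramified in $K_{f_i}$, and the traces of $\rb_i$ generate the residue field of $\mathfrak p$.
\item The group $\rb_i(G_{\Q(\mu_{p^\infty})})$ is absolutely irreducible and contains $-1$, and $\rb_i(G_{\Q(\mu_p)})$ has no quotient of order $p$. If $f_i$ is not CM, then $\rho_i(G_{\Q^{\mathrm{ab}}})$ contains a conjugate of $\SL_2(\Z_p)$.
\item There is $\sigma\in G_{\Q^{\mathrm{ab}}}$ with $\tr\rb_i(\sigma)\neq2$.
\item For $j\neq i$ there is $\sigma\in G_{\Q(\mu_{p^\infty})}$ with $\tr\rb_i(\sigma)\neq\tr\rb_j(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because finitely many Hecke eigenvalues generate an order in $K_{f_i}$.

If $f_i$ is not CM, then (ii) follows from Ribet's theorem \cite[Theorem 3.1]{Ri}, the perfectness of $\SL_2(\Z_p)$, and Dickson's classification of the finite subgroups of $\mathrm{GL}_2(\overline\F_p)$. Suppose that $f_i$ has CM by $K$. In a suitable basis the image of $\rb_i$ is monomial, so its order is prime to $p$. For large $p$ its derived subgroup contains a non-scalar diagonal matrix \cite[Lemma 2.12 and its proof]{FN}, and $K\not\subset\Q(\mu_{p^\infty})$. An element of $G_{\Q(\mu_{p^\infty})}\setminus G_K$ acts by an antidiagonal matrix of determinant $1$, whose square is $-1$. This gives (ii).

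By \cite[Lemma 2.4]{FN}, the derived subgroup of an absolutely irreducible image contains a non-unipotent element. This element has determinant $1$, so its trace is not $2$, which is (iii).

If (iv) fails, then by (ii) we have $\rb_j\cong\rb_i\otimes\eta$ for a character $\eta$ of $\Gal(\Q(\mu_{p^\infty})/\Q)$. Determinants give $\eta^2=1$. Let $k$ be the larger weight and $\omega_2$ a fundamental character of level two. Inertia at $p$ acts on both representations through characters $\omega_2^{a+pb}$ with $|a|,|b|\leq k/2$ \cite[Theorems 2.5 and 2.6]{Ed}. For $p>2k+1$ no quotient of two such characters is $\omega_2^{(p^2-1)/2}$, so $\eta=1$. By strong multiplicity one, $\lambda_i(\ell)\neq\lambda_j(\ell)$ for some fixed $\ell\nmid N$, and so $\rb_i\cong\rb_j$ bounds $p$.
\end{proof}

At small primes we use a substitute in characteristic zero.

\begin{lemma}\label{lem:small}
For every prime $p$ there is $\sigma\in G_{\Q^{\mathrm{ab}}}$ with $\tr\rho_i(\sigma)\neq2$ for all $i$.
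\end{lemma}
\begin{proof}
The Zariski closure of $\rho_i(G_{\Q^{\mathrm{ab}}})$ is $\SL_2$, or a maximal torus of $\SL_2$ in the CM case. It is connected, so the image of any non-empty open subset of $G_{\Q^{\mathrm{ab}}}$ is Zariski dense in it. Thus the closed set on which $\tr\rho_i=2$ has empty interior. Finitely many such sets do not cover $G_{\Q^{\mathrm{ab}}}$.
\end{proof}

\subsection{Admissible sets of primes}
Let $q=p^m$ with $m\geq1$, and let $D\geq1$.

\begin{definition}
A finite set $S$ of primes not dividing $NDp$ is \emph{admissible} if every $\ell\in S$ is congruent to $1$ modulo $2q$ and is a $q$-th power modulo each of the other primes in $S$.
\end{definition}

\begin{lemma}\label{lem:cheb}
Let $S$ be admissible, let $F/\Q$ be a finite Galois extension unramified at $S$, and let $\sigma\in G_{\Q(\mu_{2q})}$. There is a set of primes $\ell$ of positive density for which $S\cup\{\ell\}$ is admissible and $\Frob_\ell$ is conjugate to $\sigma$ in $\Gal(F/\Q)$.
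\end{lemma}
\begin{proof}
By the Chebotarev density theorem it suffices to modify $\sigma$, without changing it on $F(\mu_{2q})$, so that it fixes $\mu_r$ and the positive root $r^{1/q}$ for all $r\in S$. An inertia group $I_r$ acts trivially on every Galois extension unramified at $r$, so we may treat each $r$ separately.

After multiplying by an element of $I_r$, we may assume that $\sigma$ fixes $\mu_r$. Then $\sigma(r^{1/q})/r^{1/q}$ is a square in $\mu_q$. This is clear for odd $p$, and for $p=2$ it holds because $\sqrt r\in\Q(\mu_r)$. Given $\xi\in\mu_q$, there is $\iota\in I_r$ which multiplies $r^{1/q}$ by $\xi$. The commutator of $\iota$ with complex conjugation fixes $\mu_r$ and multiplies $r^{1/q}$ by $\xi^2$. Multiplying $\sigma$ by a suitable such commutator finishes the proof.
\end{proof}

\section{Theta elements with varying Euler factors}\label{sec:theta}
In this section we show how the non-vanishing of a linear combination of $L$-values propagates. The theta elements are those of Mazur and Tate \cite{MT}. The use of an extremal valuation to propagate non-vanishing is due to Kriz and Nordentoft \cite[Section 2]{KN}. The additional ingredient here is the identity \eqref{eq:change}.

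\subsection{Definitions and first properties}
Fix $q=p^m$ and an even primitive character $\chi_0$ of conductor $D\geq1$. For $\sigma\in G_\Q$ put
\[
\alpha_i(\sigma):=\chi_0(\sigma)\tr\rho_i(\sigma)-\chi_0(\sigma)^2-1,\qquad \alpha_i(\ell):=\alpha_i(\Frob_\ell).
\]
These numbers are $p$-integral. Let $F$ be the field cut out by $\chi_0$ and the $\rho_i$ modulo $q$. A prime $\ell$ has \emph{type $\sigma$} if $\Frob_\ell$ is conjugate to $\sigma$ in $\Gal(F/\Q)$. In that case $\alpha_i(\ell)\equiv\alpha_i(\sigma)\bmod q$ for all $i$.

For an admissible set $S$, let $G_S$ be the quotient of $\prod_{\ell\in S}(\Z/\ell)^\times$ by its $q$-th powers. It has order $q^{|S|}$. We identify a character $\psi=(\psi_\ell)$ of $G_S$ with the primitive Dirichlet character inducing it, which is even. Put
\[
A_i(\psi):=\tau(\overline\chi_0)\prod_{\psi_\ell\neq1}\tau(\overline\psi_\ell)\cdot L(f_i,\chi_0\psi).
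\]
For $x\in G_S$ and \emph{any} function $\beta:S\to\C$, define
\begin{equation}\label{eq:theta}
\theta_i(S,x;\beta):=q^{-|S|}\sum_{\psi\in\widehat G_S}\psi(x)\,A_i(\psi)\prod_{\ell\in S,\ \psi_\ell=1}\beta(\ell).
\end{equation}
Expanding $\beta=\gamma+(\beta-\gamma)$ in this product gives
\begin{equation}\label{eq:change}
\theta_i(S,x;\beta)=\sum_{U\subset S}\theta_i(U,x;\gamma)\prod_{\ell\in S\setminus U}\frac{\beta(\ell)-\gamma(\ell)}{q},
\end{equation}
where $x$ also denotes its projection to $G_U$.

\begin{lemma}\label{lem:bounded}
As $S$ and $x$ vary, the numbers $\theta_i(S,x;\alpha_i)$ lie in a bounded subset of a finite extension of $\Q_p$.
\end{lemma}
\begin{proof}
Write $f=f_i$. For $y\in\Q/\Z$, let $[y]$ be the value at $s=k/2$ of the continuation of $\sum a_f(r)e(ry)r^{-s}$. Up to a constant, $b^{k/2-1}[a/b]$ is the modular symbol $\int_{a/b}^{i\infty}f(z)(bz-a)^{k/2-1}dz$. These numbers lie in a finitely generated subgroup of $\C$ \cite[Section I.2]{MTT}.

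The sum $\sum_{h\in(\Z/\ell)^\times}\overline\psi_\ell(h)e(rh/\ell)$ equals $\tau(\overline\psi_\ell)\psi_\ell(r)$ if $\psi_\ell\neq1$, and $\ell\cdot 1_{\ell\mid r}-1$ otherwise. Put $\chi=\chi_0\psi$. Inserting the weight $\ell\cdot1_{\ell\mid r}-1$ in the Dirichlet series multiplies $L(f,\chi)$ by $\lambda_f(\ell)\chi(\ell)-\chi(\ell)^2-1$. This is $\alpha_i(\ell)$, since $\psi(\ell)=1$ by admissibility. Hence
\[
\sum_{a\bmod D}\ \sum_{h\in\prod(\Z/\ell)^\times}\overline\chi_0(a)\prod_{\ell\in S}\overline\psi_\ell(h_\ell)\Big[\frac aD+\sum_{\ell\in S}\frac{h_\ell}{\ell}\Big]=A_i(\psi)\prod_{\psi_\ell=1}\alpha_i(\ell).
\]
By Fourier inversion, $\theta_i(S,x;\alpha_i)$ is the sum of $\overline\chi_0(a)[a/D+\sum h_\ell/\ell]$ over all $a$ and all $h$ in the class $x$. The $p$-part of the denominator divides $D$, so the lemma follows.
\end{proof}

Now fix $c_1,\dots,c_n\in\C$ and a subset $I\subset\{1,\dots,n\}$ such that
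\begin{equation}\label{eq:base}
\sum_{i\in I}c_iL(f_i,\chi_0)\neq0.
\end{equation}
Let $\alpha$ be one of the $\alpha_i$ with $i\in I$, and put $\theta_I=\sum_{i\in I}c_i\theta_i$. We call a prime, or an element of $G_{\Q(\mu_{2q})}$, \emph{$I$-coherent} if the $\alpha_i$ with $i\in I$ take congruent values modulo $q$ on it.

Let $S$ range over the admissible sets of $I$-coherent primes. By Lemma \ref{lem:bounded} and \eqref{eq:change} with $\beta=\alpha$ and $\gamma=\alpha_i$, the valuations of the numbers $\theta_I(S,x;\alpha)$ form a discrete set which is bounded below. The number attached to $S=\emptyset$ is non-zero by \eqref{eq:base}. We may therefore fix a pair $(S_0,x_0)$ for which
\begin{equation}\label{eq:mu}
\mu:=v_p(\theta_I(S_0,x_0;\alpha))
\end{equation}
is finite and minimal.

\subsection{Raising the order of a character}
\begin{proposition}\label{prop:raise}
Assume \eqref{eq:base} with $I=\{1,\dots,n\}$. Suppose that there is an $I$-coherent $\sigma$ with $v_p(\alpha(\sigma))=0$. Then there is an even character $\psi$ of order exactly $q$ and conductor prime to $NDp$ such that $\sum_i c_iL(f_i,\chi_0\psi)\neq0$. One may require $\psi$ to be ramified at an arbitrarily large prime.
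\end{proposition}
\begin{proof}
By Lemma \ref{lem:cheb}, choose a large prime $\ell$ of type $\sigma$ such that $S=S_0\cup\{\ell\}$ is admissible. For a character $\eta$ of $G_{\{\ell\}}$ put
\[
Z(\eta):=\sum_{y\in G_{\{\ell\}}}\overline\eta(y)\,\theta_I(S,(x_0,y);\alpha).
\]
Then $Z(1)=\alpha(\ell)\theta_I(S_0,x_0;\alpha)$ has valuation $\mu$. Take $\eta$ of order $q$. Since $v_p(\overline\eta(y)-1)>0$, the minimality of $\mu$ gives $v_p(Z(\eta)-Z(1))>\mu$. Thus $Z(\eta)\neq0$. By \eqref{eq:theta}, $Z(\eta)$ is a linear combination of the numbers $\sum_ic_iA_i(\psi)$ with $\psi_\ell=\eta$, so one of them is non-zero.
\end{proof}

\begin{corollary}\label{cor:raise}
Let $q=p^m$ exactly divide $d$. Suppose that $\chi_0\in\K_q$ is ramified at a prime $\ell\nmid 2Nd$ and that $\sum_ic_iL(f_i,\chi_0)\neq0$. Then $\sum_ic_iL(f_i,\chi)\neq0$ for some $\chi\in\K_d$.
\end{corollary}
\begin{proof}
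Choose $\sigma\in I_\ell$ with $\chi_0(\sigma)\neq1$. Let $r\neq p$ be a prime with $r^a\,\|\,d$. Then $\sigma$ fixes $\mu_{2r^a}$ and acts trivially in the $r$-adic representations. So all $\alpha_i(\sigma)$ equal $-(\chi_0(\sigma)-1)^2$, which is an $r$-adic unit. Apply Proposition \ref{prop:raise} with $r^a$ in place of $q$. This does not change the character on $I_\ell$, so we can repeat it for each $r$.
\end{proof}

\subsection{Separating the forms}
Let $J=\{1,\dots,n\}\setminus I$, and set $\alpha_0:=0$.

\begin{proposition}\label{prop:separate}
Assume \eqref{eq:base}. Suppose that there are $I$-coherent elements $\sigma_j$, for $j\in J\cup\{0\}$, such that the valuations $e_j:=v_p(\alpha_j(\sigma_j)-\alpha(\sigma_j))$ satisfy
\[
\sum_{j\in J\cup\{0\}}e_j<m.
\]
Then $\sum_{i=1}^nc_iL(f_i,\chi_0\psi)\neq0$ for $\gg X/\log X$ even characters $\psi$ with $\psi^q=1$ whose conductor is prime to $NDp$ and at most $X$.
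\end{proposition}
\begin{proof}
Let $t$ be a large integer. By Lemma \ref{lem:cheb} we can form an admissible disjoint union
\[
S=S_0\cup\bigcup_{j\in J}S_j\cup\{\ell_0\},
\]
where $S_j$ consists of $t$ primes of type $\sigma_j$ for $j\in J$, and $\ell_0$ has type $\sigma_0$. Once the other primes are fixed, $\ell_0$ may range over a set of positive density. Let $x\in G_S$ lift $x_0$, and define
\[
\beta=\alpha\ \text{ on }S_0,\qquad\beta=\alpha_j\ \text{ on }S_j\quad(j\in J),\qquad\beta(\ell_0)=0.
\]

Apply \eqref{eq:change} to $\theta_I$ with $\gamma=\alpha$. Only sets $U\supset S_0$ contribute. Each prime in $S\setminus U$ gives a factor of negative valuation $e_j-m$. By \eqref{eq:mu}, the term $U=S_0$ therefore has strictly smaller valuation than every other term. Hence
\begin{equation}\label{eq:valI}
v_p(\theta_I(S,x;\beta))=\mu+e_0-m+t\sum_{j\in J}e_j-tm|J|.
\end{equation}

For $j\in J$, apply \eqref{eq:change} to $\theta_j$ with $\gamma=\alpha_j$. Now only sets $U\supset S_j$ contribute, and every factor has valuation at least $-m$. Lemma \ref{lem:bounded} gives
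\begin{equation}\label{eq:valJ}
v_p(c_j\theta_j(S,x;\beta))\geq -C+tm-tm|J|,
\end{equation}
with $C$ independent of $t$ and of the primes outside $S_0$.

Since $\sum_{j\in J}e_j<m$, we can fix $t$ so that \eqref{eq:valI} is smaller than all the bounds \eqref{eq:valJ}. Then $\sum_{i=1}^nc_i\theta_i(S,x;\beta)\neq0$. As $\beta(\ell_0)=0$, it follows that $\sum_ic_iA_i(\psi)\neq0$ for some $\psi\in\widehat G_S$ which is ramified at $\ell_0$. Its conductor is $O(\ell_0)$, and different primes $\ell_0$ give different characters.
\end{proof}

\section{Selmer groups of twists of prime order}\label{sec:selmer}
In this section and the next, $f$ is a single newform of level $N$, and $p\geq M$ as in Lemma \ref{lem:large}. Fix a primitive $p$-th root of unity $\zeta$. Let $\Oo$ be the ring of integers of $K_{f,\mathfrak p}(\zeta)$. It has uniformizer $\pi=\zeta-1$, and its residue field $\F$ is that of $\mathfrak p$. Let $T$ be the $\Oo$-lattice underlying $\rho_f$, with its alternating pairing $\langle\ ,\ \rangle:T\times T\to\Oo(1)$. Put $\Tb=T/\pi$, $T_\chi=T\otimes\chi$ and $V_\chi=T_\chi[1/p]$. For a finite set of primes $\Sigma$, let $G_{\Q,\Sigma}$ be the Galois group of the maximal extension unramified outside $\Sigma$ and $\infty$.

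\begin{proposition}\label{prop:selmer}
Let $\Sigma$ contain the primes dividing $Np$, and let $\zeta_v\in\mu_p$ for $v\in\Sigma$. There is a set of primes $\ell$ of positive density such that $\rb_f(\Frob_\ell)=-1$, and such that some character $\chi$ of order $p$ and conductor $\ell$ satisfies $\chi(v)=\zeta_v$ for all $v\in\Sigma$ and
\[
H^1_f(\Q,V_\chi)=H^1_f(\Q,V_{\overline\chi})=0.
\]
\end{proposition}

The bilinear form in the proof is a version of the Mazur--Tate height pairing \cite{MT}. We compute it in terms of $\Frob_\ell$, and then make it non-degenerate.

\begin{proof}
The automorphism $\zeta\mapsto\zeta^{-1}$ of $K_{f,\mathfrak p}(\zeta)/K_{f,\mathfrak p}$ exchanges $V_\chi$ and $V_{\overline\chi}$, so it suffices to treat $V_\chi$. We use $\zeta$ to identify the group $\F(1)$ with $\F$.

\emph{Step 1: data independent of $\ell$.} For $v\in\Sigma$, let $\chi_v=\zeta^{\lambda_v}$ be the unramified character of $G_{\Q_v}$ with $\chi_v(\Frob_v)=\zeta_v$. Let $W_v\subset H^1(\Q_v,T_{\chi_v})$ be the inverse image of the Bloch--Kato subspace, and let $L_v$ be its image in $H^1(\Q_v,\Tb)$. The automorphism above shows that $\overline\chi_v$ gives the same space $L_v$. The Bloch--Kato subspaces for $\chi_v$ and $\overline\chi_v$ are orthogonal, so $L_v$ is isotropic.

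Choose a finite-dimensional $\F$-vector space $\mathcal S$ of cocycles which maps isomorphically onto
\[
\{a\in H^1(G_{\Q,\Sigma},\Tb)\mid a_v\in L_v\text{ for all }v\in\Sigma\}.
\]
For $a,b\in\mathcal S$, the class of $a\cup b$ is locally trivial. It is then zero, since $H^2(G_{\Q,\Sigma},\mu_p)$ injects into the Brauer group of $\Q$. Choose $1$-cochains $\nu_{a,b}:G_{\Q,\Sigma}\to\F(1)$, bilinear in $(a,b)$, with $d\nu_{a,b}=a\cup b$.

We have $\Oo/\pi^2=\F[\pi]/\pi^2$. For a character $\zeta^\lambda$ and a cocycle $a$ with values in $\Tb$, the cochain $a+\pi a'$ is a cocycle in $T_{\zeta^\lambda}/\pi^2$ exactly when $da'=-\lambda\cup a$. In that case
\begin{equation}\label{eq:w}
a'\cup b-\lambda\cup\nu_{a,b}
\end{equation}
is a $2$-cocycle with values in $\F(1)$. For $v\in\Sigma$ choose local cochains $a'_v$, linear in $a\in\mathcal S$, such that $a+\pi a_v'$ represents the reduction of an element of $W_v$. Define the bilinear form
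\[
C(a,b):=\sum_{v\in\Sigma}\inv_v(a'_v\cup b-\lambda_v\cup\nu_{a,b}).
\]

\emph{Step 2: reciprocity.} By Lemma \ref{lem:large}(ii) there are elements $\phi\in G_{\Q(\mu_p)}$ with
\begin{equation}\label{eq:phi}
\rb_f(\phi)=-1,\qquad\phi(v^{1/p})=\zeta_vv^{1/p}\quad(v\in\Sigma).
\end{equation}
For such a $\phi$ put
\[
B_\phi(a,b):=\nu_{a,b}(\phi)+\tfrac12\langle a(\phi),b(\phi)\rangle.
\]
Take a finite Galois extension which contains the roots $v^{1/p}$ and through which $\rb_f$ and all the $a$ and $\nu_{a,b}$ factor. Let $\mathfrak L\mid\ell$ be a prime of $\overline\Q$, with $\ell\notin\Sigma$, whose Frobenius agrees with $\phi$ on this extension. Define $\chi=\zeta^\lambda$ by $\chi(r)\equiv r^{(\ell-1)/p}\bmod\mathfrak L$. Then $\chi$ has order $p$ and restricts to $\chi_v$ at each $v\in\Sigma$.

Suppose that $H^1_f(\Q,V_\chi)\neq0$. Choose an integral class in it which is not divisible by $\pi$. Since $\Frob_\ell$ acts on $\Tb$ by $-1$, we have $H^1(\Q_\ell,\Tb)=0$, so the class is unramified at $\ell$ modulo $\pi$. Modulo $\pi^2$ it is thus represented by $a+\pi a'$ with $0\neq a\in\mathcal S$. For $b\in\mathcal S$ we compute the local invariants of the global cocycle \eqref{eq:w}. They vanish outside $\Sigma\cup\{\ell\}$.

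Let $v\in\Sigma$. The class of $\pi(a'-a'_v)$ is the reduction of an element of $W_v$ which is divisible by $\pi$. That element lies in $\pi W_v$, since $W_v$ is saturated. The kernel of $\pi:H^1(\Q_v,\Tb)\to H^1(\Q_v,T_\chi/\pi^2)$ consists of reductions of torsion classes, so it lies in $L_v$. Therefore $a'-a'_v\in L_v$. As $L_v$ is isotropic, the primes in $\Sigma$ contribute $C(a,b)$ in total.

On the decomposition group of $\mathfrak L$ we have $a=dx$ with $x=-a(\phi)/2$. The cochain $a'-\lambda\cup x$ is a cocycle, hence a coboundary. So \eqref{eq:w} is cohomologous to $-\lambda\cup u$, where $u=\nu_{a,b}-x\cup b$. This $u$ is an unramified homomorphism, with value $B_\phi(a,b)$ at Frobenius. By the definition of $\chi$ and the formula for the tame symbol, the invariant at $\ell$ is $\varepsilon B_\phi(a,b)$. Here $\varepsilon=\pm1$ depends only on the sign conventions of class field theory.

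The invariants sum to zero. Hence $a$ lies in the left kernel of $C+\varepsilon B_\phi$.

\emph{Step 3: choice of $\phi$.} By the Chebotarev density theorem, it remains to find $\phi$ as in \eqref{eq:phi} with $C+\varepsilon B_\phi$ non-degenerate. Let $H=\ker\rb_f$. We claim that the evaluation map $H\to\Hom_\F(\mathcal S,\Tb)$ is surjective. By Lemma \ref{lem:large}(i) and (ii), the $\F_p$-span of $\rb_f(G_\Q)$ is $\End_\F(\Tb)$. The image of $H$ is stable under this algebra, so it equals $\Hom_\F(\mathcal S/\mathcal S',\Tb)$, where $\mathcal S'$ consists of the cocycles vanishing on $H$. But $H^1(\rb_f(G_\Q),\Tb)=0$ because $-1\in\rb_f(G_\Q)$. Thus $\mathcal S'=0$.

Let $g,h\in H$ and $z=ghg^{-1}h^{-1}$. Then $z\phi$ also satisfies \eqref{eq:phi}, and $d\nu_{a,b}=a\cup b$ gives
\[
B_{z\phi}(a,b)-B_\phi(a,b)=\nu_{a,b}(z)=\langle a(h),b(g)\rangle-\langle a(g),b(h)\rangle.
\]
Let $\langle e_1,e_2\rangle=1$, let $l$ be a linear form on $\mathcal S$, and let $t\in\F$. Choose $g$ and $h$ with $a(g)=l(a)e_1$ and $a(h)=t\,l(a)e_2$ for all $a$. The difference above is then $-2t\,l(a)l(b)$. Repeating this, we can add any diagonal matrix to the matrix of $C+\varepsilon B_\phi$ in a fixed basis. The determinant is a non-zero polynomial of degree at most one in each diagonal entry, so some choice makes it non-zero.
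\end{proof}

\section{From Selmer groups to $L$-values}\label{sec:converse}
In this section we prove Theorem \ref{thm:nonvan}. For CM forms the required converse theorem is known.

\begin{theorem}[{\cite[Theorem 3.1]{BT}}]\label{thm:BT}
Let $g$ be a CM newform of even weight and arbitrary character. If the Bloch--Kato Selmer group of the central twist of one of its $p$-adic representations is zero, then the central $L$-value of $g$ is non-zero.
\end{theorem}

\subsection{Kato's Euler system}
Assume now that $f$ has weight $2$ and is not CM. Let $\Lambda=\Oo[[Y]]$ be the Iwasawa algebra of the cyclotomic $\Z_p$-extension $\Q_\infty/\Q$. Let $z$ be Kato's Euler system for $T$, in its integral normalization; see \cite[Theorem 12.5]{Ka} and \cite[Definition 3.2]{KP}.

\begin{theorem}\label{thm:MC}
Suppose that $a_f(p)$ is a $\mathfrak p$-adic unit or that $N$ is squarefree. Then the quotient of $H^1(\Q,T\otimes\Lambda)$ by Kato's class has the same characteristic ideal as the dual of the strict Selmer group of $T\otimes\Q_p/\Z_p$ over $\Q_\infty$.
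\end{theorem}

The ordinary case is \cite[Theorem A]{Xu}, which extends \cite{SU}, together with the equivalence in \cite[Section 17.13]{Ka}. Its hypotheses on the Galois image hold by Lemma \ref{lem:large}(ii). The non-ordinary case is \cite[Theorem A]{CLW}. That theorem also requires $a_f(p)^2\neq4p$, which holds because $p$ is unramified in $K_f$.

We need to pass from $f$ to a twist. Such transfers are known when a $\mu$-invariant vanishes \cite{KLP,Na}, and \cite{BB} has related equivariant results for elliptic curves. We give a direct argument, which requires neither $\mu=0$ nor the absence of local $p$-torsion. It uses the specializations of \cite[Section 5.3]{MR}. The relation between a main conjecture and the divisibility of a Kolyvagin system is used in a similar way in \cite{BCGS}.

\begin{proposition}\label{prop:converse}
Keep the assumptions of Theorem \ref{thm:MC}. Let $\chi$ have order $p$ and prime conductor $\ell\nmid Np$, where $\rb_f(\Frob_\ell)=-1$. If $H^1_f(\Q,V_\chi)=H^1_f(\Q,V_{\overline\chi})=0$, then $L(f,\chi)\neq0$.
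\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of primes dividing $Np\ell$, and let $\psi\in\{1,\chi\}$.

\emph{Step 1: two congruent Euler systems.} Let $F_\chi$ be the field cut out by $\chi$. Twist the classes of $z$ over the fields $FF_\chi$ by $\psi$, and corestrict to $F$. This gives an Euler system $z^\psi$ for $T_\psi$ \cite[Section 2.4]{Ru}, and $z^1\equiv z^\chi\bmod\pi$ by construction. Over $\Q_\infty$, the class of $z^1$ differs from Kato's class only by Euler factors at primes dividing $N\ell$. These are units of $\Lambda$. Indeed, the factor at $\ell$ reduces to $4$, and the factor at $v\mid N$ reduces to $1-a_f(v)/v$, where $a_f(v)\in\{0,\pm1\}$ and $p>N+1$.

The groups $H^2(\Q_v,T_\psi\otimes\Lambda)$ are finite for all $v\in\Sigma$. For $v\neq p$ their characteristic ideals are generated by the Euler factors, which are units. For $v=p$ this follows from good reduction \cite[Section 13.13]{Ka}. Let $C$ bound the sum of their lengths, for both $\psi$.

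Put $\mathbf H^i_\psi=H^i(G_{\Q,\Sigma},T_\psi\otimes\Lambda)$. By \cite[Theorem 12.4]{Ka}, the module $\mathbf H^1_\psi$ is free of rank one and $\mathbf H^2_\psi$ is torsion. Write the class of $z^\psi$ as $g_\psi$ times a generator of $\mathbf H^1_\psi$. Then $g_\psi\neq0$ by Kato's reciprocity law and \cite{Ro}. Let $h_\psi$ generate the characteristic ideal of $\mathbf H^2_\psi$. By Poitou--Tate duality and the previous paragraph, $h_\psi$ also generates that of the dual strict Selmer group. Theorem \ref{thm:MC} and the Euler system bound \cite[Theorem 2.3.3]{Ru} give
\begin{equation}\label{eq:div}
g_1/h_1\in\Lambda^\times,\qquad g_\chi/h_\chi\in\Lambda.
\end{equation}

\emph{Step 2: a specialization.} Put $e=2C+1$ and $P=Y^e+u\pi$ with $u\in\Oo^\times$. Then $R=\Lambda/P$ is a discrete valuation ring with uniformizer $Y$ and valuation $v_R$. Let $A_\psi=(T_\psi\otimes\Lambda)/P$. Since $Y^eR=\pi R$, we have $A_1/Y^e=A_\chi/Y^e$. By avoiding countably many $u$, we may assume that:
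\begin{itemize}
\item $P$ is prime to $g_\psi h_\psi$;
\item $H^0(\Q_v,A_\psi)=0$ for $v\in\Sigma$;
\item $\Frob_r^{p^j}-1$ is injective on $A_\psi$ for all primes $r\notin\Sigma$ and all $j\geq0$.
\end{itemize}
Let $t_\psi=\sum_{v\in\Sigma}\len_RH^2(\Q_v,A_\psi)$. Then $t_\psi\leq C$. These local groups are killed by $Y^C$, so they equal $H^2(\Q_v,A_\psi/Y^e)$. Hence $t_1=t_\chi$.

By Lemma \ref{lem:large}(ii), the hypotheses of \cite[Section 3.5]{MR} hold for $A_\psi$. The canonical Selmer structure has core rank one \cite[Theorem 5.2.15]{MR}. Its Selmer group is $H^1(G_{\Q,\Sigma},A_\psi)$, and its dual Selmer group has length $\len H^2(G_{\Q,\Sigma},A_\psi)-t_\psi$ by Poitou--Tate duality. We use the following results of Mazur and Rubin \cite[Theorems 3.2.4, 5.2.10, 5.2.12 and Proposition 5.2.9]{MR}. The module of Kolyvagin systems is free of rank one over $R$. The Euler system $z^\psi$ gives a Kolyvagin system $\kappa^\psi$ whose bottom class $\kappa^\psi_1$ is the specialization of $z^\psi$. Finally, if $\kappa^\psi$ is $Y^{\delta_\psi}$ times a generator, then the dual Selmer group has length
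\[
\len\big(H^1(G_{\Q,\Sigma},A_\psi)/R\kappa^\psi_1\big)-\delta_\psi.
\]
We have $H^2(G_{\Q,\Sigma},A_\psi)=\mathbf H^2_\psi/P$ and an exact sequence
\[
0\to\mathbf H^1_\psi/P\to H^1(G_{\Q,\Sigma},A_\psi)\to\mathbf H^2_\psi[P]\to0.
\]
Since $\len(\mathbf H^2_\psi/P)-\len(\mathbf H^2_\psi[P])=v_R(h_\psi)$, we conclude that
\begin{equation}\label{eq:delta}
\delta_\psi=v_R(g_\psi/h_\psi)+t_\psi.
\end{equation}
In particular $\delta_1=t_1\leq C$.

\emph{Step 3: comparison.} Let $\mathcal P$ be the set of primes $r\notin\Sigma$ with $r\equiv1\bmod p$ for which $A_\psi/(Y^e,\Frob_r-1)$ is free of rank one over $R/Y^e$. It does not depend on $\psi$. For every squarefree product of primes in $\mathcal P$, the construction in \cite[Appendix A]{MR} gives a class in $H^1(\Q,A_\psi/Y^e)$. This class is given by a universal formula in the Kolyvagin derivatives of $z^\psi$ modulo $\pi$ and the Frobenius polynomials modulo $\pi$. It is therefore the same for both $\psi$.

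These classes satisfy all the axioms of a Kolyvagin system, except possibly the local condition at $p$ \cite[Proposition A.2 and its proof]{MR}. That condition holds after reduction modulo $Y^{C+1}$. Indeed, the obstruction to lifting such a reduction to $H^1(\Q_p,A_\psi)$ lies in $Y^{e-C-1}H^2(\Q_p,A_\psi)=0$. Thus one and the same collection of classes represents both $\kappa^1$ and $\kappa^\chi$ modulo $Y^{C+1}$.

The Kolyvagin systems for $(A_\psi/Y^{C+1},\mathcal P)$ form a free module of rank one over $R/Y^{C+1}$, generated by the reduction of a generator over $R$ \cite[Sections 4.5 and 5.2]{MR}. So the annihilator of this collection determines $\min\{\delta_\psi,C+1\}$. As $\delta_1\leq C$, we get $\delta_\chi=\delta_1$. By \eqref{eq:delta} we have $v_R(g_\chi/h_\chi)=0$, and so $g_\chi/h_\chi\in\Lambda^\times$ by \eqref{eq:div}.

\emph{Step 4: descent.} The strict Selmer group of $V_{\overline\chi}$ and the groups $H^2(\Q_v,V_\chi)$, $v\in\Sigma$, are zero. By duality $\mathbf H^2_\chi/Y$ is finite. Hence $h_\chi(0)\neq0$, and so $g_\chi(0)\neq0$. Thus $z^\chi_\Q$ is non-zero in $H^1(G_{\Q,\Sigma},V_\chi)$.

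Suppose that $L(f,\chi)=0$. Its complex conjugate $L(f,\overline\chi)$ then vanishes too. By Kato's reciprocity law \cite[Theorems 9.7 and 12.5]{Ka}, the dual exponential of $z_\Q^\chi$ is zero. As $p\nmid N\ell$, this means that $z^\chi_\Q$ satisfies the Bloch--Kato condition at $p$. For $v\neq p$ we have $H^1(\Q_v,V_\chi)=0$. So $z^\chi_\Q\in H^1_f(\Q,V_\chi)=0$, a contradiction.
\end{proof}

\subsection{Non-vanishing for characters of prime order}
\begin{proof}[Proof of Theorem \ref{thm:nonvan}]
If $f$ has weight $2$ and $a_f(p)\neq0$, choose $\mathfrak p$ so that $a_f(p)$ is a unit. This is possible: otherwise $p$, being unramified, would divide $a_f(p)$, all of whose conjugates have absolute value at most $2\sqrt p<p$. In the other cases choose any $\mathfrak p$. Enlarge the given set of primes so that it contains those dividing $Np$, and take the characters given by Proposition \ref{prop:selmer}. Now apply Theorem \ref{thm:BT} to $f\otimes\chi$ if $f$ is CM, and Proposition \ref{prop:converse} otherwise.
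\end{proof}

\section{Applications to linear independence}\label{sec:appl}
\subsection{Characters of prime power conductor}
For integers $d$ with only small prime factors we start from characters of prime power conductor. The next lemma is proved by the argument of Rohrlich \cite{Ro} and Luo--Ramakrishnan \cite{LR}. We include it because we must allow $p\mid N$.

\begin{lemma}\label{lem:moment}
Fix a prime $p$, and let $\mathcal X_m$ be the set of characters in $\K_{p^m}$ of $p$-power conductor. For large $m$, the functions $\chi\mapsto L(f_i,\chi)$ on $\mathcal X_m$ are linearly independent.
\end{lemma}
\begin{proof}
The set $\mathcal X_m$ is a Galois orbit. Let $Q\asymp p^m$ be its conductor, let $\mathbb E$ denote the average over it, and put $e=2p(p-1)$. Then $\mathbb E\,\chi(a)=0$ unless $a$ lies in the kernel of $\chi^p$, whose order divides $e$.

Let $f$ be one of the forms, $N'$ the prime-to-$p$ part of its level, and $b(r)=a_f(r)r^{(1-k)/2}$. For large $m$, stability of local factors \cite[Proposition 3.8]{JL} shows that $f\otimes\chi$ has conductor $N'Q^2$, trivial Euler factor at $p$, and root number $w\chi(N')\tau(\chi)^2/Q$, with $w$ independent of $\chi\in\mathcal X_m$. The approximate functional equation gives
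\[
L(f,\chi)=\sum_r\frac{b(r)\chi(r)}{\sqrt r}W\Big(\frac r{Q^{3/2}}\Big)+\frac{w\chi(N')\tau(\chi)^2}{Q}\sum_r\frac{b(r)\overline\chi(r)}{\sqrt r}W\Big(\frac r{N'Q^{1/2}}\Big),
\]
where $W$ decays rapidly and $W(0)=1$.

Fix $a\geq1$ prime to $p$, multiply by $\overline\chi(a)$ and average. In the first sum, the surviving terms $r\neq a$ lie in at most $e$ classes modulo $Q$. They satisfy $r^e\equiv a^e\bmod Q$, so $r\geq Q^{1/e}$ for large $Q$. They contribute $O(Q^{-1/(2e)+\epsilon}+Q^{-1/4+\epsilon})$.

For the second sum, write $\tau(\chi)^2=\sum_y\chi(y)\mathrm{Kl}(y;Q)$. For each $r$, at most $e$ classes $y$ survive the average, and $\mathrm{Kl}(y;Q)\ll Q^{1/2}$. So this sum contributes $O(Q^{-1/4+\epsilon})$. Hence
\[
\mathbb E\,\overline\chi(a)L(f,\chi)\longrightarrow b(a)/\sqrt a,\quad\text{as }m\to\infty.
\]
The sequences $(b(a))_{p\nmid a}$ attached to $f_1,\dots,f_n$ are Hecke eigenvectors with distinct systems of eigenvalues. They are therefore linearly independent, and remain so on a suitable finite set of $a$. The lemma follows.
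\end{proof}

\subsection{Linear independence for characters of fixed order}
Let $M$ be as in Lemma \ref{lem:large}.

\begin{proposition}\label{prop:smooth}
If $d$ is sufficiently large and all its prime factors are less than $M$, then \eqref{eq:count} holds for every non-zero $(c_1,\dots,c_n)$.
\end{proposition}
\begin{proof}
For each $p<M$ fix an element $\sigma$ as in Lemma \ref{lem:small}. Let $e$ bound, for all these $p$, the valuations of the numbers $\tr\rho_i(\sigma)-2$ and of the non-zero differences $\tr\rho_i(\sigma)-\tr\rho_j(\sigma)$. If $d$ is large, it is exactly divisible by some $q=p^m$ such that $m>ne$ and Lemma \ref{lem:moment} applies.

Suppose that $\chi_0$ is an even character with $\sum_ic_iL(f_i,\chi_0)\neq0$. Partition the indices according to the value of $\tr\rho_i(\sigma)$. Some class $I$ satisfies \eqref{eq:base}. Since $\chi_0(\sigma)=1$, we have $\alpha_i(\sigma)=\tr\rho_i(\sigma)-2$. So Proposition \ref{prop:separate} applies to $\chi_0$, with every $\sigma_j$ equal to $\sigma$.

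Lemma \ref{lem:moment} provides such a $\chi_0$ in $\K_q$. Proposition \ref{prop:separate} then provides one which is ramified at a prime not dividing $2Nd$, and Corollary \ref{cor:raise} provides one in $\K_d$. Apply Proposition \ref{prop:separate} to this last character. The resulting characters $\chi_0\psi$ have order $d$, because $\psi^d=1$ and the two conductors are coprime. This gives \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:smooth} we may assume that $d$ has a prime factor $p\geq M$. Let $\chi_0\in\K_d$ satisfy $c_iL(f_i,\chi_0)\neq0$. Take $q=p$ and $I=\{i\}$. Choose $\sigma_0$ by Lemma \ref{lem:large}(iii), and $\sigma_j$ for $j\neq i$ by Lemma \ref{lem:large}(iv). Then all $e_j$ are zero, and Proposition \ref{prop:separate} gives \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may again assume that $p^m\,\|\,d$ for a prime $p\geq M$ and some $m\geq1$. By Theorem \ref{thm:general}, it suffices to find, for each $f=f_i$, one $\chi\in\K_d$ with $L(f,\chi)\neq0$.

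There is a character $\chi_0$ of order dividing $p$ with $L(f,\chi_0)\neq0$. In case (c) it is the trivial character, and in cases (a) and (b) it is given by Theorem \ref{thm:nonvan}. Apply Proposition \ref{prop:raise} to the single form $f$, with $q=p^m$ and with $\sigma$ from Lemma \ref{lem:large}(iii). We obtain a non-vanishing twist in $\K_q$ which is ramified at a prime not dividing $2Nd$. Corollary \ref{cor:raise} now gives one in $\K_d$.

If $f$ is any non-CM newform of weight $2$, the same argument applies whenever $d$ has a prime factor $p\geq M$ with $a_f(p)\neq0$. Such primes have density one \cite{Se}, so the integers with no such factor have density zero. This proves the last assertion.
\end{proof}

\subsection{Arithmetic applications}
\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
Let $N,N'$ be the conductors of $E,E'$, and $w,w'$ their root numbers. For $\chi\in\K_p$ of prime conductor $\ell\nmid NN'$ we have
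\[
L(E,\chi,1)=w\,\chi(N)\frac{\tau(\chi)^2}{\ell}L(E,\overline\chi,1),
\]
and similarly for $E'$. Suppose that $\ell$ is large and $L(E,\chi,1)\neq0$. The assumed relation for $\chi$ and $\overline\chi$ gives $\chi(N/N')=ww'$, so $\chi(N/N')=1$ because $p$ is odd.

By Theorem \ref{thm:nonvan}, the values of such $\chi$ at the primes dividing $NN'$ can be prescribed freely, and the lower bound on $p$ depends only on $E$. Hence $N/N'$ is a $p$-th power. Conductor exponents of elliptic curves over $\Q$ are at most $8<p$, so $N=N'$. Now apply Theorem \ref{thm:general} to the finitely many newforms of weight $2$ and level $N$. For $p$ large in terms of $N$, it shows that $E$ and $E'$ have the same newform. They are therefore isogenous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
By Shimura \cite{Sh}, there are periods $\Omega_{f^\sigma}$ such that $\tau(\overline\chi)L(f,\chi)/\Omega_f$ lies in $K_f(\mu_d)$ for $\chi\in\K_d$, and is sent to $\tau(\overline\chi)L(f^\sigma,\chi)/\Omega_{f^\sigma}$ by any $\sigma\in G_{\Q(\mu_d)}$. If $\sigma$ fixes all the ratios in the statement, then $L(f,\cdot)$ and $L(f^\sigma,\cdot)$ are proportional on $\K_d$. Conditions (a)--(c) are preserved by Galois conjugation. So for large $d$, Theorem \ref{thm:main} applied to the conjugates of $f$ gives $f^\sigma=f$. Thus $\sigma$ fixes $K_f$.
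\end{proof}

\end{document}
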